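\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\def\nat{{\mathbb N}}
\def\real{{\mathbb R}}
\def\ep{\varepsilon}

\begin{document}
\title{Symmetric Bases and Spreading Models of Orlicz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonempty countable partially ordered set is the set
of symmetric bases, ordered by domination, of a reflexive Orlicz
sequence space. In particular, for every $n$ there is an Orlicz
sequence space, isomorphic to a subspace of $L_1$, with exactly $n$
symmetric bases. We also determine which countable partially ordered
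sets are the sets of spreading models of reflexive Orlicz sequence
spaces, and which are those of their subspaces.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Lindenstrauss and Tzafriri \cite{LT1} discovered that an Orlicz
sequence space may have non-equivalent symmetric bases, and later
exhibited Orlicz spaces with uncountably many \cite[\S4.b]{LT}. This
raised the question of whether the number of symmetric bases can be
finite and greater than one. For general Banach spaces it was settled
by Read \cite{R}, with a space constructed for the purpose (see
\cite{AADK} for the history). To our knowledge, no Orlicz space with
more than one, but only countably many, symmetric bases was known.

Orlicz spaces are also the building blocks in the work of Dilworth,
Odell and Sar\i\ \cite{DOS} on the order structure of the set $SP_w(X)$
of spreading models of $X$. They showed that each countable lattice
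with a minimum and no infinite increasing sequence is $SP_w(X)$ for an
$\ell_p$-sum $X$ of Orlicz spaces. They also obtained it in a subspace
of $L_1$, which is nonreflexive when the lattice is infinite. Leung and
Tang \cite{LeT} removed the need for a minimum, using nonreflexive sums
of Lorentz spaces. What can happen within a single Orlicz space was
studied by Sar\i\ \cite{S1}, but not determined.

Here we settle both questions for reflexive Orlicz spaces in the
countable case. In \S3 we show that the symmetric bases of such a space
can form \emph{any} nonempty countable poset. In \S4 we characterize
the countable posets of the form $SP_w(\ell_M)$. Here there is a new
obstruction, a form of distributivity at the top element, which rules
out both non-distributive lattices with five elements. We then show
that the lattices of \cite{DOS} are exactly the countable posets
obtained from subspaces of reflexive Orlicz spaces. All our examples
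can be found among the reflexive subspaces of $L_1$.

The examples come from one construction, given in \S2. In the classical
examples with several symmetric bases, an Orlicz function reproduces
its own initial behavior at small scales with arbitrary accuracy.
Iterating this produces uncountably many limit functions. Our functions
reproduce one another only after a smoothing. One smoothing does not
change the equivalence class, but repeated smoothings accumulate, and
infinitely many of them leave only $t^p$.

\section{Background and first observations}

Our reference for Orlicz spaces is \cite[Chapter 4]{LT}. Scalars are
real. Bases are normalized, are counted up to equivalence, and are
ordered by domination. $SP_w(X)$ is the poset of spreading models of
$X$ generated by normalized weakly null sequences. A \emph{semilattice}
is a poset in which any two elements have a least upper bound
$x\vee y$. The minimum and the maximum of a poset, when they exist, are
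written $0$ and $1$.

\begin{fact}\label{f:acc}
If $SP_w(X)$ is nonempty, it is a semilattice \cite{AOST}. If it is
countable, it has no infinite strictly increasing sequence \cite{S2}.
\end{fact}

In a semilattice with no infinite strictly increasing sequence, every
nonempty subset has a least upper bound, and this is the join of a
finite subset. Such a semilattice therefore has a maximum, and it is a
lattice if it has a minimum.

All Orlicz functions $M$ are considered on $[0,1]$, have $M(1)=1$, and
satisfy the $\Delta_2$-condition at zero. For functions on $[0,1]$ we
write $F\preceq G$ if $F\le CG$ for some constant $C$, and $F\asymp G$
if $F\preceq G\preceq F$. The class of $F$ under $\asymp$ is $[F]$. The
unit vector basis of $\ell_M$ dominates that of $\ell_N$ if and only if
$N\preceq M$. Put
$$M_{(\lambda)}(t)=\frac{M(\lambda t)}{M(\lambda)}\qquad(0<\lambda\le1).$$
Let $E_{M,1}$ be the closure of these functions in $C[0,1]$, and let
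$C_{M,1}$ be their closed convex hull. Both sets are compact and are
invariant under $F\mapsto F_{(\lambda)}$. Each member of $C_{M,1}$ is
the barycenter of a probability measure on $E_{M,1}$.

For $\|u\|_\infty\le1$ let $\rho(u)=\sum_iM(|u(i)|)$. Then
\begin{equation}\label{e:mod}
\rho(tu)=\sum_{u(i)\ne0}M(|u(i)|)\,M_{(|u(i)|)}(t)\qquad(0\le t\le1).
\end{equation}
Suppose that the $u_n$ are nonzero and disjointly supported, with
$\|u_n\|_\infty\le1$, and that
\begin{equation}\label{e:crit}
C^{-1}N(t)-2^{-n}\le\rho(tu_n)\le CN(t)+2^{-n}\qquad(0\le t\le1).
\end{equation}
Then $(u_n)$ is equivalent to the unit vector basis of $\ell_N$, since
the two sequences have the same convergent series.

\begin{fact}\label{f:sub} (\cite[\S4.a]{LT}, \cite{S1})
Let $\ell_M$ be reflexive. Every normalized weakly null sequence in
$\ell_M$ has a subsequence equivalent to the unit vector basis of
$\ell_N$ for some $N\in C_{M,1}$, and every $N\in C_{M,1}$ occurs. Thus
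$SP_w(\ell_M)$ is the poset of symmetric basic sequences in $\ell_M$,
and we identify it with $\{[N]:N\in C_{M,1}\}$. In this poset
$[N]\vee[N']=[\max(N,N')]$. The numbers $q$ such that $\ell_q$ embeds
in $\ell_M$ form a nonempty compact interval.
\end{fact}

\begin{fact}\label{f:comp} (cf.\ \cite[\S\S4.b, 4.d]{LT})
If $N_i\in E_{M,1}$ for $i\in\nat$, then the modular space
$\ell_{(N_i)}$ is isomorphic to a complemented subspace of $\ell_M$.
Indeed, choose $\lambda_i$ with
$\|M_{(\lambda_i)}-N_i\|_\infty<2^{-i}$. Take disjoint blocks with
constant coefficient $\lambda_i$ and length
$\lfloor1/M(\lambda_i)\rfloor$, and use the averaging projection. In
particular $\ell_N$ is complemented in $\ell_M$ when $N\in E_{M,1}$.
\end{fact}

\begin{fact}\label{f:L1} \cite{BD}
If $M(\sqrt t)$ is equivalent to a concave function, then $\ell_M$
embeds in $L_1[0,1]$.
\end{fact}

Kalton \cite{K} showed that $\ell_N$ can be complemented in $\ell_M$
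although $N$ is equivalent to no member of $E_{M,1}$. We need to know
that this does not happen when $E_{M,1}$ is small. The proof, like
Kalton's analysis, uses probability measures on the dilations of $M$.

\begin{prop}\label{p:comp}
Suppose that $\ell_M$ is reflexive and that $E_{M,1}$ meets only
countably many equivalence classes. Then every symmetric basis of a
complemented subspace of $\ell_M$ is equivalent to the unit vector
basis of $\ell_N$ for some $N\in E_{M,1}$.
\end{prop}

\begin{proof}
Let $(y_n)$ be such a basis. Let $f_n\in\ell_M^*$ be its coefficient
functionals composed with the projection, and put
$K=\sup_n\|f_n\|$. Since $(y_n)$ is equivalent to its subsequences, we
may pass to subsequences freely. It is weakly null. So we may assume
that there are restrictions $v_n$ of $y_n$ to successive finite sets
such that $(v_n)$ is equivalent to $(y_n)$ and $f_n(v_n)\ge1/2$.

Define measures on the compact set $E_{M,1}$ by
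$$\nu_n=\sum_{v_n(i)\ne0}|f_n(e_i)\,v_n(i)|\;\delta_{M_{(|v_n(i)|)}},$$
where $(e_i)$ is the unit vector basis. Their masses lie in $[1/2,K]$,
so we may assume that they converge weak$^*$ to a measure $\nu\ne0$. By
hypothesis $E_{M,1}$ is a countable union of closed sets
$$D=\{F\in E_{M,1}:C^{-1}N\le F\le CN\},\qquad N\in E_{M,1},\ C\in\nat.$$
Fix $N$, $C$ and $\delta>0$ with $\nu(D)>\delta$. The set $U_j$ of
members of $E_{M,1}$ at distance less than $2^{-j}$ from $D$ is open,
so $\nu_n(U_j)>\delta$ for large $n$. After passing to a subsequence,
$\nu_n(U_n)>\delta$ for all $n$.

Let $u_n$ be obtained from $v_n$ by keeping only those coordinates $i$
for which $M_{(|v_n(i)|)}\in U_n$, and changing signs so that
$f_n(u_n)=\nu_n(U_n)$. Then $\delta/K\le\|u_n\|\le1$. By the
$\Delta_2$-condition, $\rho(u_n)$ lies in $[c,1]$ for some fixed $c>0$.
Now \eqref{e:mod} gives \eqref{e:crit}, with constant $C/c$. So $(u_n)$
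is equivalent to the unit vector basis of $\ell_N$.

Since $|u_n|\le|v_n|$, the sequence $(y_n)$ dominates $(u_n)$. For the
reverse inequality, note that $x\mapsto\sum_nf_n(x)y_n$ is a bounded
operator from $[u_n]$ to $[y_n]$. Both bases are unconditional, so its
diagonal $u_n\mapsto f_n(u_n)y_n$ is bounded
\cite[Proposition 1.c.8]{LT}. As $f_n(u_n)>\delta$, it follows that
$(u_n)$ dominates $(y_n)$.
\end{proof}

The next lemma is a version of \cite[Theorem 1.4]{DOS} for Orlicz
functions.

\begin{lem}\label{l:sup}
Suppose that $\ell_M$ is reflexive and $SP_w(\ell_M)$ is countable. For
every nonempty $\mathcal F\subseteq C_{M,1}$ there are
$F_1,\dots,F_k\in\mathcal F$ and $C<\infty$ such that
$F\le C\max_{i\le k}F_i$ for all $F\in\mathcal F$.
\end{lem}

\begin{proof}
Let $\mathcal G\subseteq C_{M,1}$ be the set of countable convex
combinations of members of $\mathcal F$. By Fact~\ref{f:acc} it has a
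$\preceq$-maximal member $H$. Since $\mathcal G$ is convex,
$H'\preceq H$ for every $H'\in\mathcal G$.

There is a constant $C_0$ with $F\le C_0H$ for all $F\in\mathcal F$.
Otherwise we could choose $F'_j\in\mathcal F$ and $t_j$ with
$F'_j(t_j)>4^jH(t_j)$, and then $\sum_j2^{-j}F'_j\not\preceq H$. Write
$H=\sum_ja_jF_j$ and choose $k$ with $C_0\sum_{j>k}a_j\le1/2$. Then
$H\le\max_{j\le k}F_j+H/2$, so $C=2C_0$ works.
\end{proof}

\section{Orlicz functions indexed by a semilattice}

Throughout this section $L$ is a countable semilattice with a minimum.
We fix maps $\theta_1,\theta_2,\ldots:L\to L$, not necessarily
distinct, such that
$$\theta_j(0)=0,\qquad\theta_j(x\vee y)=\theta_j(x)\vee\theta_j(y).$$
The \emph{orbit} of $x$ consists of all elements
$\theta_{j_n}\circ\dots\circ\theta_{j_1}(x)$ with $n\ge0$. We call the
maps \emph{contracting} if $\theta_j(x)\le x$ for all $j$ and $x$. Our
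goal is the following.

\begin{thm}\label{t:main}
Let $1<p<\infty$. There are Orlicz functions $M_x$ $(x\in L)$, with
$M_0(t)=t^p$, and a constant $K<\infty$ such that:
\begin{itemize}
\item[(a)] Each $\ell_{M_x}$ is reflexive, and it embeds in $L_1[0,1]$
if $p\le2$.
\item[(b)] $M_x\preceq M_y$ if and only if $x\le y$, and in that case
$M_x\le KM_y$. Moreover $M_{x\vee y}\asymp\max(M_x,M_y)$.
\item[(c)] The classes met by $E_{M_x,1}$ are exactly $[M_0]$ and the
classes $[M_y]$ with $y$ in the orbit of $x$.
\item[(d)] If the maps are contracting, $F\in E_{M_x,1}$ and
$F\asymp M_y$, then $F\le KM_y$.
\end{itemize}
\end{thm}

As in \cite{LT} we work on a logarithmic scale, where dilations become
shifts. For a nondecreasing $1$-Lipschitz function $G$ on $\real$ and
$a\in\real$, let
$$S_aG(s)=G(a+s)-G(a)\qquad(s\ge0).$$
The smoothing is the usual sup-convolution with a parabola:
$$T_cG(u)=\sup_{v\ge0}\Big(G(u+v)-\frac{v^2}{c}\Big)\quad(c>0),
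\qquad T_0G=G.$$

\begin{lem}\label{l:T}
Let $G$ be nondecreasing and $1$-Lipschitz.
\begin{itemize}
\item[(a)] $T_cG$ is nondecreasing and $1$-Lipschitz, and
$G\le T_cG\le G+c/4$. The value $T_cG(u)$ depends only on the
restriction of $G$ to $[u,u+c]$.
\item[(b)] $T_c$ commutes with translations, with adding constants and
with finite maxima. Also $T_cT_d=T_{c+d}$.
\item[(c)] $\sup_aS_aT_cG(s)\le\sup_aS_aG(s)$ for all $s\ge0$.
\item[(d)] If $S_aG(s)\le3s^{1/4}$ for all $a$ and $s$, then for $c>0$
$$S_aT_cG(s)\le\frac{s^2+2s(3c)^{4/7}}{c}\qquad(a\in\real,\ s\ge0).$$
\end{itemize}
\end{lem}

\begin{proof}
We have $G(u+v)-v^2/c\le G(u)+v-v^2/c$. The right side is at most
$G(u)+c/4$, and it is less than $G(u)$ when $v>c$. The minimum of
$v^2/c+w^2/d$ over $v,w\ge0$ with $v+w=z$ is $z^2/(c+d)$. The rest of
(a)--(c) is immediate from the definition.

For (d), let $v$ attain the supremum defining $T_cG(a+s)$. Then
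$$v^2/c\le G(a+s+v)-G(a+s)\le3v^{1/4},$$
so $v\le(3c)^{4/7}$. Since $T_cG(a)\ge G(a+s+v)-(s+v)^2/c$, we get
$S_aT_cG(s)\le(s^2+2sv)/c$.
\end{proof}

We now construct a function $G_x$ for each $x\in L$. Separating the
functions on one interval and making them equal again on the next is an
idea from \cite[\S3]{DOS}. The new step is the copying.

Define $t_0=1$ and, for $m\ge0$,
$$b_m=(4+2^m)t_m,\qquad t_{m+1}=3b_m+2^mt_m,\qquad
r_m(u)=\min\Big(2^m,\frac{\max(u,0)}{t_m}\Big).$$
Note that $t_m\ge16^m$. There are countably many \emph{tasks}:
``separate $k$'' for $k\in L$, and ``copy $j$'' for $j\in\nat$. Assign
a task to each stage $m\ge0$ so that every task occurs infinitely
often, and so that ``copy $j$'' occurs only at stages $m\ge j$.

We define nondecreasing $1$-Lipschitz functions $G^m_x$ on $\real$ by
induction on $m$. They will vanish on $(-\infty,0]$, and for $x\ne0$ we
will have $G^m_x=2^m$ on $[t_m,\infty)$. Put $G^m_0=0$ for all $m$, and
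$G^0_x=r_0$ for $x\ne0$. Given the functions $G^m_x$, let
$$f^m_x=\begin{cases}
r_m&\text{if the task at stage $m$ is ``separate $k$'' and }x\not\le k,\\
0&\text{if the task at stage $m$ is ``separate $k$'' and }x\le k,\\
T_jG^m_{\theta_j(x)}&\text{if the task at stage $m$ is ``copy $j$''.}
\end{cases}$$
In each case $0\le f^m_x\le2^m$. Also $f^m_x$ vanishes on
$(-\infty,-t_m]$ and is constant on $[2^mt_m,\infty)$. For $x\ne0$ set
$$G^{m+1}_x(u)=G^m_x(u)+\max\big\{f^m_x(u-4t_m),\ r_m(u-3b_m)\big\}.$$
The second summand is zero for $u\le3t_m$ and equals $2^m$ for
$u\ge t_{m+1}$. It varies only on $[3t_m,b_m]$ and on
$[3b_m,t_{m+1}]$. Hence the inductive requirements are preserved. Let
$G_x=\lim_mG^m_x$. Then
\begin{equation}\label{e:trunc}
G_x=G^m_x\quad\text{on }(-\infty,3t_m],
\end{equation}
and, for $x\ne0$,
\begin{equation}\label{e:stage}
G_x(u)=2^m+f^m_x(u-4t_m)\qquad(t_m\le u\le3b_m).
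\end{equation}

All the functions are constant on the gaps $[t_m,3t_m]$ and
$[b_m,3b_m]$. An interval $[u,2u]$ with $u>0$ cannot cross a gap. So on
$[u,2u]$, up to a translation and an additive constant, $G_x$ has one
of the following forms:
\begin{itemize}
\item[(I)] $\max(\gamma,r_k)$, where $\gamma$ is a constant;
\item[(II)] $T_jG^k_{\theta_j(x)}$, where the task at stage $k$ is
``copy $j$''.
\end{itemize}
We may take $k\to\infty$ as $u\to\infty$. The same description applies
to $G^m_x$ for $m\ge1$, with $k<m$.

\begin{lem}\label{l:G}
The functions $G_x$ have the following properties.
\begin{itemize}
\item[(a)] $G_{x\vee y}=\max(G_x,G_y)$. If $x\not\le y$, then $G_x-G_y$
is unbounded above.
\item[(b)] $S_aG_x(s)\le3s^{1/4}$ for all $a\in\real$ and $s\ge0$.
\item[(c)] If the maps are contracting, then
$S_aT_cG_x(s)\le G_x(s)+1$ for all $a\in\real$ and $c,s\ge0$.
\end{itemize}
\end{lem}

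\begin{proof}
(a) Suppose that $G^m_{x\vee y}=\max(G^m_x,G^m_y)$ for all $x,y$. Then
$f^m_{x\vee y}=\max(f^m_x,f^m_y)$ for either type of task. The identity
passes to $m+1$, because $G^{m+1}_x$ differs from $G^m_x$ only where
all the $G^m_z$ with $z\ne0$ are equal to $2^m$. If $x\not\le y$ and
the task at stage $m$ is ``separate $y$'', then $G_x(b_m)=2^{m+1}$
while $G_y(b_m)\le2^m$.

(b) We prove the estimate for $G^m_x$ by induction on $m$. It is clear
for $m=0$. Since $t_k\ge16^k$, we have $G_x(u)\le2u^{1/4}$ for all
$u\ge0$. If $a\le s$, it follows that
$S_aG^m_x(s)\le G_x(2s)\le3s^{1/4}$. If $a>s$, then
$[a,a+s]\subseteq[a,2a]$. In case (I) the increment is at most
$\min(2^k,s/t_k)\le s^{1/4}$. In case (II) the estimate follows from
Lemma~\ref{l:T}(c) and the inductive hypothesis.

(c) We may assume that $x\ne0$. By Lemma~\ref{l:T}(c) it is enough to
show, by induction on $m$, that
$$G^m_x(a+s)\le G^m_x(a)+G^m_x(s)+1\qquad(a\in\real,\ s\ge0).$$
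This is clear if $m=0$ or $a\le0$. By symmetry we may then assume that
$0<s\le a$, so that $[a,a+s]\subseteq[a,2a]$. In case (I) the increment
is at most $\min(2^k,s/t_k)$. This is at most $1$ if $s\le t_k$, and at
most $G^m_x(s)$ if $s\ge t_k$. In case (II), Lemma~\ref{l:T}(c) and the
inductive hypothesis bound the increment by
$$G^k_{\theta_j(x)}(s)+1\le G^k_x(s)+1\le G^m_x(s)+1.\qedhere$$
\end{proof}

To describe the limits of shifts we keep track of the total amount of
smoothing.

\begin{defn}
A set $A\subseteq L\times\{0,1,2,\dots\}$ is \emph{admissible} if
\begin{itemize}
\item[(i)] for each $c_0$ it contains only finitely many pairs $(y,c)$
with $c\le c_0$;
\item[(ii)] $(y,c)\in A$ implies $(\theta_j(y),c+j)\in A$ for all
$j\in\nat$.
\end{itemize}
Let $A(x)$ be the smallest set that contains $(x,0)$ and satisfies
(ii). It is admissible, since an integer can be written as a sum of
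positive integers in only finitely many ways. Its first coordinates
form the orbit of $x$.
\end{defn}

\begin{lem}\label{l:lim}
Below, limits are pointwise on $[0,\infty)$.
\begin{itemize}
\item[(a)] If $A$ is admissible, then the set
$$\{0\}\cup\{S_aT_cG_y:(y,c)\in A,\ a\in\real\}$$
is closed under limits of sequences.
\item[(b)] The function $0$, and the functions $S_0T_cG_y$ with
$(y,c)\in A(x)$, are limits of functions $S_aG_x$ with $a\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $h\ne0$ be a limit of functions $S_{a_n}T_{c_n}G_{y_n}$ with
$(y_n,c_n)\in A$. By Lemmas~\ref{l:T}(d) and \ref{l:G}(b) there is
$c_0$, depending only on $h$, such that $c_n\le c_0$ eventually in
\emph{any} such representation. By (i), any such representation has a
subsequence on which $(y_n,c_n)$ is constant. Among the pairs
$(y,c)\in A$ for which $h$ is a limit of functions $S_{a_n}T_cG_y$,
choose one with $c$ as large as possible.

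If $(a_n)$ has a convergent subsequence we are done. No subsequence
tends to $-\infty$, since $h\ne0$. So suppose that $a_n\to\infty$; we
shall derive a contradiction. On $[0,a_n-c]$ the function
$S_{a_n}T_cG_y$ is determined by the restriction of $G_y$ to
$[a_n,2a_n]$. In case (I) this restriction is $1/t_k$-Lipschitz, with
$k\to\infty$. As $h\ne0$, we are in case (II) for all large $n$. Thus
there are $k_n\to\infty$, $j_n\le k_n$ and $a_n'\in\real$ such that,
with $z_n=\theta_{j_n}(y)$,
$$S_{a_n}T_cG_y=S_{a'_n}T_{c+j_n}G^{k_n}_{z_n}\quad\text{on }[0,a_n-c].$$
The right side vanishes if $a'_n\ge t_{k_n}$, so eventually
$a'_n<t_{k_n}$. For fixed $s$ and large $n$ we then have
$a'_n+s+c+j_n\le3t_{k_n}$. By \eqref{e:trunc} and Lemma~\ref{l:T}(a) we
may replace $G^{k_n}_{z_n}$ by $G_{z_n}$, and so
$$h=\lim_nS_{a'_n}T_{c+j_n}G_{z_n}.$$
The pairs $(z_n,c+j_n)$ belong to $A$ and are constant along a
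subsequence. This contradicts the maximality of $c$.

(b) The function $S_{t_m}G_x$ vanishes on $[0,2t_m]$, so $0$ is a
limit. Suppose that the task at stage $m$ is ``copy $j$'', and that
$t_m\ge c$. By \eqref{e:trunc}, \eqref{e:stage} and Lemma~\ref{l:T},
$$S_{4t_m}T_cG_y=S_0T_{c+j}G_{\theta_j(y)}\quad\text{on }[0,t_m-c].$$
(Both sides vanish if $y=0$.) The set of limits of the functions
$S_aG_x$, $a\ge0$, is closed and is invariant under nonnegative shifts.
So if it contains $S_0T_cG_y$, it also contains
$S_0T_{c+j}G_{\theta_j(y)}$. It contains $S_0G_x$, and induction
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\ep=(p-1)/2$. For a nondecreasing $1$-Lipschitz function $h$ on
$[0,\infty)$ with $h(0)=0$, put
$$\Psi_h(t)=t^p\exp\big(\ep h(\log(1/t))\big)\quad(0<t\le1),
\qquad\Psi_h(0)=0.$$
Then $\Psi_h(t)/t^{p-\ep}$ is nondecreasing and $\Psi_h(t)/t^p$ is
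nonincreasing. Hence $\int_0^t\Psi_h(s)s^{-1}\,ds$ is convex in $t$ and
lies between $\Psi_h(t)/p$ and $\Psi_h(t)$. Let $M_x$ be this integral
for $h=G_x$, normalized so that $M_x(1)=1$. Then
$$p^{-1}\Psi_{G_x}\le M_x\le p\,\Psi_{G_x}.$$
It follows that $M_x$ satisfies the $\Delta_2$-condition and that
$M_x(\lambda t)\le p^2t^{p-\ep}M_x(\lambda)$. As $p-\ep>1$, the space
$\ell_{M_x}$ is reflexive. If $p\le2$, then $\Psi_{G_x}(\sqrt t)$
increases and $\Psi_{G_x}(\sqrt t)/t$ does not, so $M_x(\sqrt t)$ is
equivalent to a concave function. With Fact~\ref{f:L1} this proves (a).
Part (b) is Lemma~\ref{l:G}(a).

For $a=\log(1/\lambda)$ we have
$\Psi_h(\lambda t)/\Psi_h(\lambda)=\Psi_{S_ah}(t)$. By compactness,
each $F\in E_{M_x,1}$ therefore satisfies
\begin{equation}\label{e:corr}
p^{-2}\Psi_h\le F\le p^2\Psi_h
\end{equation}
for some limit $h$ of functions $S_aG_x$ with $a\ge0$. Conversely, each
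such $h$ satisfies \eqref{e:corr} for some $F\in E_{M_x,1}$. The
difference $S_aT_cG_y-G_y$ is bounded on $[0,\infty)$, so
$\Psi_{S_aT_cG_y}\asymp M_y$. Now (c) follows from Lemma~\ref{l:lim}
with $A=A(x)$. Finally, (d) follows from \eqref{e:corr},
Lemma~\ref{l:lim}(a) and Lemma~\ref{l:G}(c), with $K=p^3e^\ep$.
\end{proof}

\section{Orlicz spaces with countably many symmetric bases}

\begin{thm}\label{t:bases}
Let $P$ be a nonempty countable poset and let $1<p<\infty$. There is a
reflexive Orlicz sequence space $X$ whose symmetric bases form a poset
order-isomorphic to $P$. Every complemented subspace of $X$ with a
symmetric basis is isomorphic to $X$ or to $\ell_p$. If $p\le2$, then
$X$ embeds in $L_1[0,1]$.
\end{thm}

\begin{proof}
Identify $z\in P$ with the set $\{y\in P:y\le z\}$. Let $L$ be the
family of all finite unions of these sets, including the empty set,
ordered by inclusion. This is a countable semilattice with a minimum,
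and $P\subseteq L\setminus\{0\}$ as a poset. Write
$P=\{z_1,z_2,\dots\}$, with repetitions if $P$ is finite. Define
$$\theta_j(0)=0,\qquad\theta_j(x)=z_j\quad(x\ne0).$$
These maps preserve joins, and the orbit of every $x\in P$ is $P$. Let
$(M_x)$ be given by Theorem~\ref{t:main}. For $x\in P$, the classes met
by $E_{M_x,1}$ are then $[t^p]$ and the classes $[M_z]$, $z\in P$.

By Fact~\ref{f:comp}, each of the spaces $\ell_{M_z}$, $z\in P$, is
isomorphic to a complemented subspace of each of the others. They are
isomorphic to their squares, so by Pe\l czy\'nski's decomposition
method they are all isomorphic to one space $X=\ell_{M_x}$. Their unit
vector bases give symmetric bases of $X$. By Theorem~\ref{t:main}(b),
these are ordered exactly as $P$.

By Proposition~\ref{p:comp}, a symmetric basis of a complemented
subspace of $X$ is equivalent to one of these bases or to the unit
vector basis of $\ell_p$. The second alternative cannot occur for a
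basis of $X$ itself, because $\ell_p$ has a unique symmetric basis and
$M_x\not\asymp t^p$.
\end{proof}

\begin{cor}
For every $n\in\{1,2,\dots\}\cup\{\aleph_0\}$ there is a reflexive
Orlicz sequence space, isomorphic to a subspace of $L_1[0,1]$, with
exactly $n$ symmetric bases.
\end{cor}

\begin{remark}
This completes the list of possible cardinalities. The symmetric bases
of a separable space $X$ form a Borel subset of $X^\nat$, on which
equivalence is a Borel relation. By Silver's theorem \cite{Si} the
number of classes is countable or $2^{\aleph_0}$. The value
$2^{\aleph_0}$ therefore occurs for the Orlicz spaces of
\cite[\S4.b]{LT} with uncountably many symmetric bases.
\end{remark}

\section{Countable lattices of spreading models}

For spreading models the answer involves the following condition on a
lattice $L$ with a maximum.
\begin{itemize}
\item[(D)] For each $z\in L$ there is a join-preserving map
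$\theta:L\to L$ such that $\theta(1)=z$ and $\theta(x)\le x$ for all
$x\in L$.
\end{itemize}

\begin{thm}\label{t:orlicz}
A countable poset $L$ is order-isomorphic to $SP_w(\ell_M)$ for some
reflexive Orlicz sequence space $\ell_M$ if and only if $L$ is a
lattice with a minimum, has no infinite strictly increasing sequence,
and satisfies {\rm(D)}. In that case $\ell_M$ can be chosen to embed in
$L_1[0,1]$.
\end{thm}

\begin{thm}\label{t:subspace}
A countable poset $L$ is order-isomorphic to $SP_w(Y)$ for some
infinite-dimensional subspace $Y$ of a reflexive Orlicz sequence space
if and only if $L$ is a lattice with a minimum and has no infinite
strictly increasing sequence. In that case $Y$ can be chosen to be
complemented in a reflexive Orlicz sequence space that embeds in
$L_1[0,1]$.
\end{thm}

\begin{remark}\label{r:D}
Condition (D) holds if $L$ is distributive: take $\theta(x)=x\wedge z$.
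It also holds if $1$ is not the join of two smaller elements: take
$\theta(1)=z$ and $\theta(x)=0$ for $x\ne1$. On the other hand, a map
$\theta$ as in (D) satisfies $\theta(x)\le z\wedge x$. So (D) implies
that for all $z\in L$
\begin{equation}\label{e:cover}
z=(z\wedge x_1)\vee\dots\vee(z\wedge x_n)
\quad\text{whenever }x_1\vee\dots\vee x_n=1.
\end{equation}
This fails in both non-distributive lattices with five elements, the
diamond and the pentagon.

For finite lattices \eqref{e:cover} is equivalent to (D). Pointwise
joins of maps as in (D) are again such maps, so it suffices to treat a
join-irreducible $z\ne0$. By \eqref{e:cover}, the join $k$ of all
$x\not\ge z$ is not $1$. Put $\theta(x)=0$ for $x\le k$, and
$\theta(x)=z$ otherwise.
\end{remark}

We first record the facts needed for the two directions of the proofs.
For the extreme elements in the following lemma see also \cite{S1}.

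\begin{lem}\label{l:ext}
Suppose that $\ell_M$ is reflexive and $SP_w(\ell_M)$ is countable. If
$N\in C_{M,1}$, then $F\preceq N$ for all $F\in C_{N,1}$. The maximum
of $SP_w(\ell_M)$ is $[M]$, and its minimum is $[t^p]$ for some $p$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:sup} to the family
$\{N_{(\lambda)}:0<\lambda\le1\}$. Each of its members is equivalent to
$N$, so $N_{(\lambda)}\le CN$ with $C$ independent of $\lambda$. Hence
$F\le CN$ for all $F\in C_{N,1}$. Taking $N=M$ gives the maximum. By
countability, the interval in Fact~\ref{f:sub} is a single point $p$.
Every $\ell_N$ with $N\in C_{M,1}$ contains some $\ell_q$, and
necessarily $q=p$. So $t^p$ is equivalent to a member of $C_{N,1}$, and
$t^p\preceq N$.
\end{proof}

\begin{lem}\label{l:bary}
In Theorem~\ref{t:main}, suppose that the maps are contracting and that
$L$ has no infinite strictly increasing sequence. Let $N$ be the
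barycenter of a probability measure $\mu$ on $E_{M_x,1}$. Then
$N\asymp M_z$, where $z$ is the join of those $y$ for which the class
$[M_y]$ has positive measure.
\end{lem}

\begin{proof}
The classes are Borel, and countably many of them cover $E_{M_x,1}$. By
Theorem~\ref{t:main}(b) and (d), $\mu$-almost every $F$ satisfies
$F\le K^2M_z$. Hence $N\le K^2M_z$. If $[M_y]$ has positive measure,
then so does $\{F:F\ge cM_y\}$ for some $c>0$, and thus $M_y\preceq N$.
Since $z$ is the join of finitely many such $y$, we get
$M_z\preceq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orlicz}]
Suppose first that $L$ has the stated properties. Write
$L=\{z_1,z_2,\dots\}$, and let $\theta_j$ be a map given by (D) for
$z=z_j$. These maps are contracting, and the orbit of $1$ is $L$. Apply
Theorem~\ref{t:main} with any $1<p\le2$, and let $M=M_1$. By part (c),
every $[M_z]$ belongs to $SP_w(\ell_M)$. By Lemma~\ref{l:bary} there
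are no other elements. By part (b), $z\mapsto[M_z]$ is an order
isomorphism.

Conversely, let $L=SP_w(\ell_M)$ be countable, with $\ell_M$ reflexive.
By Fact~\ref{f:acc} and Lemma~\ref{l:ext} it remains to verify (D).
Choose a representative $N^x\in C_{M,1}$ of each $x\in L$, with
$N^1=M$.

Consider first $z=[F]$, where $F=\lim_nM_{(\lambda_n)}$ belongs to
$E_{M,1}$. We have $N^x\preceq M$ for each $x$. After a diagonal
argument we may assume that for all $x\in L$
$$\frac{N^x(\lambda_n)}{M(\lambda_n)}\to a_x\in[0,\infty),\qquad
N^x_{(\lambda_n)}\to F^x\in E_{N^x,1}.$$
Then $N^x(\lambda_nt)/M(\lambda_n)\to a_xF^x(t)$. Since
$N^{x\vee y}\asymp\max(N^x,N^y)$, passing to the limit gives
\begin{equation}\label{e:hom}
a_{x\vee y}F^{x\vee y}\asymp\max(a_xF^x,a_yF^y).
\end{equation}
Define $\theta(x)=[F^x]$ if $a_x>0$, and let $\theta(x)$ be the minimum
of $L$ if $a_x=0$. By \eqref{e:hom}, $\theta$ preserves joins. By
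Lemma~\ref{l:ext}, $\theta(x)\le x$. Also $\theta(1)=[F]=z$.

Now let $z=[N]$, where $N$ is the barycenter of a probability measure
$\mu$ on $E_{M,1}$. Let $\mathcal F$ be the set of members of $E_{M,1}$
whose class has positive measure. Since $L$ is countable,
$\mu(\mathcal F)=1$. By Lemma~\ref{l:sup} there are
$F_1,\dots,F_k\in\mathcal F$ with $N\preceq\max_iF_i$. As in the proof
of Lemma~\ref{l:bary}, $F_i\preceq N$ for each $i$. Thus
$z=[F_1]\vee\dots\vee[F_k]$. The pointwise join of the maps already
found for $[F_1],\dots,[F_k]$ is the required map for $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subspace}]
Let $L=\{z_1,z_2,\dots\}$ be a lattice with the stated properties.
Adjoin a new maximum $\top$, and define $\theta_j(\top)=z_j$ and
$\theta_j(x)=0$ for $x\in L$. These maps preserve joins and are
contracting. Apply Theorem~\ref{t:main} to $L\cup\{\top\}$ with any
$1<p\le2$, and let $M=M_\top$.

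By Lemma~\ref{l:lim}(b) there is $F_j\in E_{M,1}$ satisfying
\eqref{e:corr} with $h=S_0T_jG_{z_j}$. In particular
$F_j\asymp M_{z_j}$. Let $(N_i)$ list each $F_j$ infinitely often, and
let $Y=\ell_{(N_i)}$. By Fact~\ref{f:comp}, $Y$ is isomorphic to a
complemented subspace of $\ell_M$. It contains every $\ell_{F_j}$, so
$[M_z]\in SP_w(Y)$ for all $z\in L$.

Let $D\subseteq E_{M,1}$ be the closure of the set of all dilations
$(F_j)_{(\lambda)}$. Each member of $D$ is within a factor $p^4$ of
$\Psi_h$, where $h$ is a limit of functions of the form
$S_aT_jG_{z_j}$. The set $A(\top)\setminus\{(\top,0)\}$ is admissible,
contains every pair $(z_j,j)$, and has all its first coordinates in
$L$. By Lemma~\ref{l:lim}(a), every member of $D$ is equivalent to some
$M_y$ with $y\in L$.

If $(u_n)$ is a normalized block basis in $Y$, then, as in
\eqref{e:mod}, the functions $t\mapsto\sum_iN_i(t|u_n(i)|)$ are convex
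combinations of members of $D$. A subsequence of them converges to the
barycenter $N$ of a probability measure on $D$. As in \eqref{e:crit}, a
further subsequence of $(u_n)$ is equivalent to the unit vector basis
of $\ell_N$. By Lemma~\ref{l:bary}, $N\asymp M_z$ for some $z\in L$.
Hence $SP_w(Y)$ is order-isomorphic to $L$.

For the converse, let $Y$ be an infinite-dimensional subspace of a
reflexive space $\ell_M$, with $SP_w(Y)$ countable. By
Fact~\ref{f:acc} we need only find a minimum. Let $Q$ be the bounded
set of those $r$ for which $\ell_r$ embeds in $Y$. Each element of
$SP_w(Y)$ is the unit vector basis of some $\ell_N$ that embeds in $Y$.
By Lemma~\ref{l:ext}, applied to $\ell_N$, it dominates the unit vector
basis of $\ell_r$ for some $r\in Q$.

Consider block bases $(u_n)$ in $\ell_M$ with $\|u_n\|_\infty\le1$ and
$\operatorname{dist}(u_n,Y)\to0$. Let $\mathcal K$ be the set of
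uniform limits $N$, with $1/2\le N(1)\le1$, of the functions
$t\mapsto\rho(tu_n)$. A diagonal argument shows that $\mathcal K$ is
closed, and by \eqref{e:mod} it is compact. By \eqref{e:crit} and small
perturbations, the classes of its members are exactly the elements of
$SP_w(Y)$.

For $r\in Q$ choose $N\in\mathcal K$ with $N\asymp t^r$, generated by
$(u_n)$. Choose $\lambda\in(0,1]$ with
$N(\lambda)\lambda^{-r}\ge\frac12\sup_tN(t)t^{-r}$, and let
$k=\lfloor1/N(\lambda)\rfloor$. The vectors
$\lambda(u_{kn+1}+\dots+u_{kn+k})$ show that the function
$t\mapsto kN(\lambda t)$ belongs to $\mathcal K$. It satisfies
$$kN(\lambda t)\le\frac{N(\lambda t)}{N(\lambda)}\le2t^r.$$
Letting $r$ tend to $q=\sup Q$ and using compactness, we obtain
$N_0\in\mathcal K$ with $N_0(t)\le2t^q$. Then $N_0\preceq t^r$ for
every $r\in Q$, so $[N_0]$ is the minimum of $SP_w(Y)$.
\end{proof}

Chains are distributive, so Theorem~\ref{t:orlicz} and Remark~\ref{r:D}
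give the following.

\begin{cor}
For every $n\in\{1,2,\dots\}\cup\{\aleph_0\}$ there is a reflexive
Orlicz sequence space with exactly $n$ symmetric basic sequences. The
symmetric basic sequences of a reflexive Orlicz sequence space never
form a diamond or a pentagon.
\end{cor}

In particular, the direct sums in \cite[Theorem 3.1]{DOS} cannot in
general be replaced by a single Orlicz space. On the other hand,
Theorem~\ref{t:subspace} shows that the subspaces of $L_1$ in
\cite{DOS} can always be taken reflexive.

\begin{cor}
Every countable lattice with a minimum and no infinite strictly
increasing sequence is order-isomorphic to $SP_w(Y)$ for a reflexive
subspace $Y$ of $L_1[0,1]$.
\end{cor}

\begin{remark}
Suppose that $\ell_M$ is reflexive, $SP_w(\ell_M)$ is countable and
$\ell_N$ is isomorphic to $\ell_M$. By Lemma~\ref{l:ext}, both $[M]$
and $[N]$ are the maximum of $SP_w(\ell_M)$, so $N\asymp M$. Thus a
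reflexive Orlicz space with two or more symmetric bases has uncountably
many symmetric basic sequences. This is in contrast with Read's space,
in which every symmetric basic sequence is equivalent to one of the two
bases or to the unit vector basis of $\ell_1$.
\end{remark}

Our use of countability in Proposition~\ref{p:comp} and in the
construction is essential, and we have not settled the following.

\begin{prob}
Which uncountable posets are the sets of symmetric bases, or of
spreading models, of reflexive Orlicz sequence spaces?
\end{prob}

\end{document}
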